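\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SHI}{\mathit{SHI}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\dt}{\mathbin{\widetilde{\otimes}}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pe}{\mathsf{e}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{Connected sums in instanton knot homology by a dimension count}
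\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Zemke proved that the minus version of instanton knot Floer homology
takes connected sums to derived tensor products. We give a short proof that
works with homology groups throughout and needs no iterated mapping cones.
The permanent cycles in the spectral sequence of $K\#\overline K$ act on the
spectral sequence of $K\#L$. A dimension count shows that this action, together
with its analogue for $L$, splits the latter into pieces of dimension at most
four. The Alexander grading then determines each piece.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an oriented null-homologous knot in a closed, connected, oriented
3-manifold $Y$. Kronheimer and Mrowka \cite{KM} associate to it a finite
dimensional complex vector space $\widehat{\KHI}(Y,K)$, the sutured instanton
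homology of its exterior with two meridional sutures. Li \cite{Li} refines this
to a finitely generated graded $\C[U]$-module $\KHI^-(Y,K)$ by taking a direct
limit over longitudinal sutures. His definition follows the description of
$\HFK^-$ found by Etnyre, Vela-Vick and Zarev \cite{EVZ} and by Golla \cite{Go}.

The connected sum formula for $\HFK^-$ comes from a tensor product of chain
complexes \cite{OS,Ze}. The module $\KHI^-$ is not defined as the homology of a
complex, and this is the source of the difficulty in the instanton setting.

\subsection{Results}

We give a new proof of the following theorem of Ghosh and Zemke
\cite[Theorem~1.1]{GZ}.

\begin{thm}\label{thm:main}
For null-homologous knots $K_1\subset Y_1$ and $K_2\subset Y_2$, there is an
isomorphism of $\C[U]$-modules
\[
\KHI^-(Y_1\#Y_2,K_1\#K_2)\cong \KHI^-(Y_1,K_1)\dt_{\C[U]}\KHI^-(Y_2,K_2).
\]
It can be chosen to preserve the Alexander gradings, normalized as in
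Section~\ref{sec:limit}.
\end{thm}

The module $\KHI^-$ is determined by a spectral sequence with first page
$\widehat{\KHI}$. This spectral sequence is a sum of blocks of dimension one or
two, one for each cyclic summand of $\KHI^-$. We compute the spectral sequence
of $K\#L$ in three steps.

First, contact handles give an isomorphism
$\widehat{\KHI}(K)\otimes\widehat{\KHI}(L)\cong\widehat{\KHI}(K\#L)$ for which
multiplication by a permanent cycle commutes with the differentials.

Second, let $\overline K$ be the mirror of $K$. Multiplying by a permanent cycle
of $K\#\overline K$ and then cancelling $\overline K\#K$ by a cobordism gives
endomorphisms of the spectral sequences of $K$ and of $K\#L$. The space of these
cycles has the same dimension as the space of all endomorphisms of the spectral
sequence of $K$. It follows that the projections onto the blocks of $K$ arise in
this way, so they also act on the spectral sequence of $K\#L$.

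Third, these projections and those of $L$ split the spectral sequence of $K\#L$
into products of two blocks. In such a product, the gradings leave only one
possibility for the differentials.

\subsection{Earlier work}

The proof in \cite{GZ} expresses the sutured homology of a connected sum as an
iterated mapping cone. For this it develops a theory of generalized eigenspaces
of hypercubes, and it identifies the cone by disk decompositions. It finds the
$U$-action from a three-dimensional hypercube for a triple connected sum, whose
diagonal maps count instantons over families of metrics. Tang and Ye \cite{TY}
give an $\infty$-categorical treatment of such hypercubes and their gradings.
None of these constructions is needed here, and we use no result of \cite{GZ}.
That paper also obtains a skein triangle and a free model for $\KHI^-$, which we
do not address.

Several of our ingredients are borrowed. The spectral sequence is that of Li and
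Ye \cite{LYlarge}. The pair of handles joining two knot exteriors was used by
Ghosh, Li and Wong \cite{GLW} to prove that $\tau$ is additive. A K\"unneth
isomorphism for $\widehat{\KHI}$ is known from \cite{KM,LYlarge}; we construct
one from handles in order to compare it with bypass maps. The operators of
Section~\ref{sec:proj} are modeled on Zarev's join map \cite{Za}, and
Lemma~\ref{lem:inj} is the usual duality argument in a topological field theory
(compare \cite{JZ,LiGlue}). The new step is the dimension count in
Section~\ref{sec:count} and its use to split the spectral sequence.

The recent preprints \cite{BLSY,Iso} announce comparisons between instanton and
Heegaard Floer homology. An isomorphism that respected bypass maps would reduce
Theorem~\ref{thm:main} to its Heegaard Floer counterpart, by way of a much
stronger theorem. We have not checked whether those preprints provide this
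compatibility, and we do not use them.

\subsection{Organization}

Sections~\ref{sec:sutured} and~\ref{sec:directed} state the results that we
quote. Section~\ref{sec:algebra} contains the algebra. We construct the product
in Section~\ref{sec:product} and the projections in Section~\ref{sec:proj}.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Background on sutured instanton homology}\label{sec:sutured}

For a balanced sutured manifold $(M,\gamma)$, put
$S(M,\gamma)=\SHI(-M,-\gamma)$. The surface $\partial M$ is always viewed from
outside $M$.

Each $S(M,\gamma)$ has a relative $\Z/2$-grading, which we call \emph{parity}.
All maps below are homogeneous for parity, and are defined up to a nonzero
scalar. Formulas are evaluated on elements of pure parity, and $\doteq$ means
equality up to a nonzero factor \emph{that depends on those elements only
through their parities}. This absorbs both the scalar ambiguity and the Koszul
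signs.

\subsection{Handles, cobordisms and gradings}

\begin{enumerate}[label=(S\arabic*),leftmargin=*,series=facts]
\item\label{S:maps}
A diffeomorphism of sutured manifolds induces an isomorphism that depends only
on its isotopy class \cite{BSnat}. A contact 1-handle, whose feet each meet
$\gamma$ in an arc, induces an isomorphism. A contact 2-handle, whose attaching
curve meets $\gamma$ twice, induces a map \cite{BScontact}. An \emph{interior
cobordism} $W$, meaning a 4-dimensional cobordism from $M$ to $M'$ that is a
product along the boundary, induces a map
$F_W\colon S(M,\gamma)\to S(M',\gamma)$, functorially in $W$. These maps are
natural under diffeomorphisms. Up to a scalar, handle maps with disjoint
attaching regions commute with each other, and handle maps commute with $F_W$
\cite[Theorems~1.1 and~1.2, Section~6]{LiGlue}.

\item\label{S:tensor}
There is an isomorphism
$S(M,\gamma)\otimes S(M',\gamma')\cong S(M\sqcup M',\gamma\sqcup\gamma')$.
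Up to $\doteq$, it is associative, and it is natural in each factor for the maps
in \ref{S:maps}.

\item\label{S:gr}
A properly embedded oriented surface $F\subset M$ gives a relative $\Z$-grading
on $S(M,\gamma)$, compatible with parity, that depends only on
$[F]\in H_2(M,\partial M)$ \cite{Li,GL}, \cite[Section~4.2]{Wa}. A fixed
admissible position of $F$ makes the grading absolute, and handles attached away
from $F$ preserve it. Gradings add under \ref{S:tensor}; see
\cite[Section~5]{LYlarge}.
\end{enumerate}

The isomorphism in \ref{S:tensor} is given by Floer excision along tori in the
auxiliary parts of the closures \cite[Section~7]{KM}. Its compatibilities all
hold for the same reason. The maps in \ref{S:maps}, the changes of closure in
\cite{BSnat}, and any further excision are built from cobordisms that can be
chosen to be products near these tori.

\subsection{Exact triangles}

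A \emph{bypass arc} in $\partial M$ meets $\gamma$ at its two ends and at one
interior point. Draw it horizontally. In a disk around it, $\gamma$ consists of
three vertical strands $1,2,3$, numbered from the left, with upper ends $i\up$
and lower ends $i\dn$. Call this \emph{state $0$}. Rotating the picture
clockwise by $60^\circ$ and by $120^\circ$ gives states $1$ and $2$, in which
the ends are joined as follows (Figure~\ref{fig:states}):
\begin{equation}\label{eq:states}
\text{state 1: }\ 1\up2\up,\ 3\up1\dn,\ 2\dn3\dn;\qquad
\text{state 2: }\ 2\up3\up,\ 1\up3\dn,\ 1\dn2\dn.
\end{equation}
Reflection in the arc exchanges states $1$ and $2$. Write
$\gamma_0,\gamma_1,\gamma_2$ for the three sutures.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \n in {0,1,2}{
 \begin{scope}[shift={(3.4*\n,0)}]
  \draw[dotted] (0,0) circle (1);
  \begin{scope}[rotate={-60*\n}]
   \draw[thick,red] (150:1)--(210:1) (90:1)--(270:1) (30:1)--(-30:1);
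  \end{scope}
  \node at (0,-1.4) {state \n};
 \end{scope}}
\draw[thick,blue] (-.866,0)--(.866,0);
\draw[->] (1.3,0)--(2.1,0);
\draw[->] (4.7,0)--(5.5,0);
\end{tikzpicture}
\caption{The three states of a bypass arc.}\label{fig:states}
\end{figure}

\begin{enumerate}[resume*=facts]
\item\label{S:bypass}
There is an exact triangle
$S(M,\gamma_0)\to S(M,\gamma_1)\to S(M,\gamma_2)\to S(M,\gamma_0)$. Each map is
a bypass map, given by a contact 1-handle and a contact 2-handle attached within
the disk \cite[Section~4]{BStref}.

\item\label{S:trivial}
Suppose that an arc of the suture outside the disk joins two adjacent ends and
cuts off a bigon containing no other suture. In one state this arc closes up to
a contractible circle. The other two states are isotopic in a neighborhood of
the disk and the bigon. The bypass between them is trivial \cite{Ho}, so its map
is the one induced by the isotopy \cite[Theorem~1.1]{LiGlue}.

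\item\label{S:surgery}
The map of a contact 2-handle attached along $c$ lies in an exact triangle whose
third term is $S(M,D_c\gamma)$, computed with the bundle modified along a closed
curve in the interior of $M$. Here $D_c$ is the Dehn twist under which strands
turn left on reaching $c$.
\end{enumerate}

Statement \ref{S:surgery} is Floer's triangle \cite{Sc} for a copy of $c$ pushed
into $M$. Indeed, the 2-handle map is defined as the $0$-surgery map on this
curve followed by the inverse of a 1-handle map. The third term is $+1$-surgery
in $-M$, which is $-1$-surgery in $M$ and changes $\gamma$ to $D_c\gamma$. As a
check on the direction, when $c$ is a meridian of a knot, $D_c$ takes sutures of
slope $-n-1$ to sutures of slope $-n$, as in the triangles of \cite{GLW,LYheeg}.

\section{Background on the directed system}\label{sec:directed}

\subsection{Knot exteriors and patterns}

All knots are oriented and null-homologous and come with a Seifert surface. We
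omit the ambient manifold from the notation.

Let $Q$ be a rectangle with horizontal coordinate $s$, and let $S^1=\R/\Z$ have
coordinate $\theta$. Choose a row of small disks in the interior of $Q$, labeled
from left to right by knots $K_1,\dots,K_n$. In $Q\times S^1$, replace the solid
torus over each disk by the exterior of its label, so that $S^1$ is the meridian
and the boundary of the disk is the Seifert longitude. The result is the
exterior $X_K$ of $K=K_1\#\cdots\#K_n$. The Seifert surfaces of the $K_i$ join
up along a level set of $\theta$ to give one for $K$. The empty row gives the
unknot $O$. We freely stretch $Q$ in the $s$-direction.

The boundary of $X_K$ consists of four annuli: top, bottom, left and right. On
the last three we always use the sutures $\theta\in\{0,\frac12\}$. We draw the
top annulus with $s$ horizontal and $\theta$ vertical, and call a choice of
sutures on it a \emph{pattern}. Write $S(K,\mathsf p)$ for the group given by
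the pattern $\mathsf p$, and $\mathsf{pq}$ for the concatenation of two
patterns. We need the following ones.
\begin{itemize}[leftmargin=*]
\item The pattern $\pa_n$ consists of two parallel arcs from left to right,
along which $\theta$ changes by $-n$. It gives two sutures of slope $-n$.
\item The pattern $\pe$ consists of a U-turn at the left end spanning
$0\le\theta\le\frac12$, a core circle, and a U-turn at the right end spanning
$\frac12\le\theta\le1$. It gives two meridional sutures. See
Figure~\ref{fig:ee}.
\end{itemize}

We identify the groups of two patterns that are isotopic rel boundary. If there
are no contractible circles, this identification does not depend on the isotopy,
because the space of patterns in the isotopy class is contractible. For example,
$\pa_m\pa_n=\pa_{m+n}$ and $\pa_n\pe=\pe=\pe\pa_n$.

\subsection{The direct limit}\label{sec:limit}

Put $E(K)=S(K,\pe)$. Let $\alpha_n$ be the bypass arc for $\pe$ that runs from
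the tip of the left U-turn to the tip of the right one, with $\theta$ changing
by $-n-\frac12$. By \eqref{eq:states}, its states $1$ and $2$ are $\pa_n$ and
$\pa_{n+1}$. This gives exact triangles
\begin{equation}\label{eq:triangle}
S(K,\pa_n)\xrightarrow{\phi^-}S(K,\pa_{n+1})\xrightarrow{\ j\ }E(K)
\xrightarrow{\ k\ }S(K,\pa_n).
\end{equation}
Concatenation with $\pa_N$, on either side, carries the $n$th triangle to the
$(n+N)$th. Translating $\theta$ by $\frac12$ gives a pattern $\pe'$ and the
bypass maps $\phi^+\colon S(K,\pa_n)\to S(K,\pa_{n+1})$ of the other sign. We
label the regions $R_\pm$ so that $\phi^-$ is the negative bypass.

The maps $\phi^+$ and the identity of $E(K)$ map the $n$th triangle to the next
one, up to scalars. To see this, attach the positive bypass in a separate
annulus, as $\mathsf p\pa_0\to\mathsf p\pa_1$. It commutes with bypasses in
$\mathsf p$, and for $\mathsf p=\pe$ it is trivial by \ref{S:trivial}, the
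contractible circle appearing in $\pe\pe'$. Rescale $\phi^-$, $j$ and $k$,
inductively in $n\ge0$, so that these squares commute exactly. Set
\[
A(K)=\varinjlim\big(S(K,\pa_n),\phi^+\big),
\]
with $U$ acting by $\phi^-$. In the limit, \eqref{eq:triangle} becomes an exact
triangle
\begin{equation}\label{eq:couple}
A(K)\xrightarrow{\ U\ }A(K)\xrightarrow{\ j\ }E(K)\xrightarrow{\ k\ }A(K).
\end{equation}
The groups $A(K)$ and $E(K)$ are $\KHI^-$ and $\widehat{\KHI}$ of $K\subset-Y$.
Since Theorem~\ref{thm:main} concerns all $Y_1$ and $Y_2$, the reversal of
orientation is harmless.

The module $A(K)$ is finitely generated, and $U$ has degree $-1$ for the
Alexander grading given by the Seifert surface \cite[Theorems~1.1 and~1.2]{Li}.
We normalize the gradings so that $j$ has degree $0$ and the highest and lowest
degrees of $E(K)$ sum to zero. A Seifert surface can be moved off the bypass
disk, so by \ref{S:gr} the three degrees in \eqref{eq:triangle} sum to zero.
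Thus $k$ has degree $1$.

The rank $\rho(K)$ of $A(K)$ equals $\dim I^\#(Y)$; see \cite{GLW} for $S^3$,
and \cite{LYheeg}, \cite[Section~3]{LYlarge} in general. This dimension is
multiplicative under connected sum and independent of orientation \cite{Sc}.
Hence
\begin{equation}\label{eq:rank}
\rho(K\#L)=\rho(K)\rho(L),\qquad \rho(\overline K)=\rho(K).
\end{equation}
Here the mirror $\overline K$ is obtained by reversing the orientation of the
exterior of $K$ and keeping the meridian.

\section{Spectral sequences and tensor products}\label{sec:algebra}

Put $R_p=\C[U]/(U^p)$ for $1\le p<\infty$, and $R_\infty=\C[U]$. Write
$R_p\{m\}$ for a copy of $R_p$ generated in degree $m$.

\subsection{The spectral sequence of a knot}\label{sec:ss}

The exact couple \eqref{eq:couple} has a spectral sequence with pages
$E_r=Z_r/B_r$ for $r\geq1$, where
\[
Z_r=k^{-1}(\im U^{r-1}),\qquad B_r=j(\ker U^{r-1}),\qquad
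d_r[x]=[jw]\ \text{ if }\ kx=U^{r-1}w.
\]
The differential $d_r$ has degree $r$. Let $Z(K)=\im j=\bigcap_rZ_r$ be the
space of permanent cycles.

Write $A(K)=\bigoplus_iR_{p_i}\{m_i\}$, with generators $g_i$ homogeneous for
both degree and parity. Put $a_i=jg_i$. If $p_i<\infty$, choose a homogeneous
$x_i$ with $kx_i=U^{p_i-1}g_i$. By exactness, the $a_i$ and $x_i$ form a basis
of $E(K)$. Their degrees are $m_i$ and $m_i-p_i$, and
\begin{equation}\label{eq:blocks}
\begin{gathered}
Z(K)=\Span\{a_i\},\qquad B_r=\Span\{a_i:p_i<r\},\\
Z_r=Z(K)+\Span\{x_i:p_i\ge r\},\qquad d_{p_i}[x_i]=[a_i].
\end{gathered}
\end{equation}
The $i$th \emph{block} is $V_i=\Span\{a_i,x_i\}$ if $p_i<\infty$, and
$V_i=\Span\{a_i\}$ if $p_i=\infty$. We call these \emph{torsion} and \emph{free}
blocks.

In particular, the spectral sequence determines $A(K)$. The multiplicity of
$R_r\{m\}$ is the dimension of $\im d_r$ in degree $m$, and that of
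$R_\infty\{m\}$ is the dimension of $E_\infty$ in degree $m$. We also have
\begin{equation}\label{eq:dimZ}
\dim Z(K)=\tfrac12\big(\dim E(K)+\rho(K)\big).
\end{equation}

\begin{define}
A \emph{morphism} is a linear map $f\colon E(K)\to E(L)$, homogeneous for
parity, that preserves every $Z_r$ and $B_r$ and satisfies $d_rf\doteq fd_r$ on
every page. It need not respect the Alexander grading.
\end{define}

\begin{lem}\label{lem:morphism}
Fix $N\geq0$. Suppose that maps $f\colon E(K)\to E(L)$ and
$f\colon S(K,\pa_n)\to S(L,\pa_{n+N})$, for $n\ge0$, commute with $\phi^-$, $j$
and $k$ up to $\doteq$. Then $f\colon E(K)\to E(L)$ is a morphism. The factors
in $d_rf\doteq fd_r$ are determined by those in the hypothesis.
\end{lem}

\begin{proof}
Fix $r$. Since $Z_r$ is finite dimensional, there is a single $n$ such that
every $x\in Z_r$ satisfies $kx=(\phi^-)^{r-1}w$ for some $w\in S(K,\pa_n)$.
Applying $f$ gives $k(fx)\doteq(\phi^-)^{r-1}(fw)$ and $j(fw)\doteq f(jw)$. So
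$fx\in Z_r$ and $d_r[fx]\doteq[f(jw)]$. The elements $jw$ span $B_{r+1}$ modulo
$B_r$, and $B_1=0$, so the lemma follows by induction on $r$.
\end{proof}

\subsection{Derived tensor products}

For $\C[U]$-modules $A$ and $A'$, the derived tensor product $A\dt A'$ is the
homology of the mapping cone of $U_1-U_2$ on $A\otimes_\C A'$. Here
$U_1=U\otimes1$ and $U_2=1\otimes U$, and $U$ acts by $U_1$. Degrees in the
domain of the cone are lowered by one.

\begin{lem}\label{lem:tor}
Let $p\le q$ and $m=m'+m''$. Then
\[
R_p\{m'\}\dt R_q\{m''\}\cong
\begin{cases}
R_p\{m\}&\text{if }q=\infty,\\
R_p\{m\}\oplus R_p\{m-q\}&\text{if }q<\infty.
\end{cases}
\]
\end{lem}

\begin{proof}
The cokernel of $U_1-U_2$ is $R_p\{m\}$. If $q=\infty$, the kernel is zero.
Otherwise the kernel has dimension $p$. It contains
$\sum_{t=0}^{p-1}U_1^tU_2^{q-1-t}$, which is not killed by $U_1^{p-1}$ and
therefore generates it. In the cone, this element has degree $m-q$.
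\end{proof}

\section{A product on instanton knot homology}\label{sec:product}

\subsection{Overview}

This section proves the following proposition.

\begin{prop}\label{prop:product}
There are bilinear products $E(J)\times E(L)\to E(J\#L)$, written
$(x,y)\mapsto xy$ and homogeneous for parity, with these properties.
\begin{enumerate}[leftmargin=*]
\item\label{P:assoc} They are associative: $(xy)w\doteq x(yw)$.
\item\label{P:cob} If $W$ is an interior cobordism from $X_J$ to $X_{J'}$, then
$F_W\colon E(J)\to E(J')$ is a morphism. Extending $W$ by the product cobordism
of $X_L$, we have $F_W(xy)\doteq F_W(x)y$ and $F_W(yx)\doteq yF_W(x)$.
\item\label{P:cycle} Left or right multiplication by a permanent cycle $z$ is a
morphism. The factors with which it commutes with $d_r$ depend on $z$ only
through its parity.
\item\label{P:iso} The product is an isomorphism $E(J)\otimes E(L)\to E(J\#L)$
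that preserves the Alexander grading.
\end{enumerate}
\end{prop}

\subsection{Constructing the product}

The manifold $X_{J\#L}$ is obtained by inserting a thickened annulus between the
right side of $X_J$ and the left side of $X_L$. Divide this thickened annulus
into the part near $\theta=0$ and the rest. The first part is a contact
1-handle. The second is a contact 2-handle, because its attaching curve $c$
meets the sutures just twice, at $\theta=\frac12$ on each side. The new sutures
run straight across the top and bottom of the handles. By \ref{S:maps} and
\ref{S:tensor} we get maps
\[
*\colon S(J,\mathsf p)\otimes S(L,\mathsf q)\to S(J\#L,\mathsf{pq}).
\]
Up to $\doteq$, they are associative, and they commute with interior cobordisms
and with bypasses attached in $\mathsf p$ or $\mathsf q$.

The pattern $\pe\pe$ has five components $C_0,\dots,C_4$, numbered from the
left. The outer two are U-turns and the other three are essential circles. Let
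$\beta$ be a bypass arc from $C_1$ across $C_2$ to $C_3$
(Figure~\ref{fig:ee}). Any two such arcs are related by an isotopy that
preserves the pattern, since the circles can be rotated. So they induce the same
map, which we also call $\beta$. State $1$ of $\beta$ is isotopic to $\pe$, and
we define
\[
xy=\beta(x*y)\in E(J\#L).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[dotted] (0,-1)--(6,-1) (0,1)--(6,1);
\draw (0,-1)--(0,1) (6,-1)--(6,1);
\draw[thick,red] plot[domain=0:1,variable=\t] ({.5*sin(180*\t)},\t);
\draw[thick,red] (1.5,-1)--(1.5,1) (4.5,-1)--(4.5,1);
\draw[thick,red] plot[domain=-1:1,samples=50,variable=\t]
  ({3+.5*sin(180*\t)},\t);
\draw[thick,red] plot[domain=-1:0,variable=\t] ({6+.5*sin(180*\t)},\t);
\draw[thick,blue] (1.5,0)--(4.5,0);
\draw[thick,blue] (.5,.5) to[out=0,in=180] (1.35,-.5)--(2.5,-.5);
\node at (4,.22) {$\beta$}; \node at (2,-.7) {$\alpha$};
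\node at (.3,1.25) {$C_0$}; \node at (1.5,1.25) {$C_1$};
\node at (3,1.25) {$C_2$}; \node at (4.5,1.25) {$C_3$};
\node at (5.2,-.5) {$C_4$};
\node[left] at (0,0) {$\theta=0$};
\node[left] at (0,1) {$\frac12$}; \node[left] at (0,-1) {$-\frac12$};
\end{tikzpicture}
\caption{The pattern $\pe\pe$. The dotted edges are identified.}\label{fig:ee}
\end{figure}

\begin{proof}[Proof of parts \eqref{P:assoc} and \eqref{P:cob}]
The pattern $\pe\pe\pe$ has five circles. Both $(xy)w$ and $x(yw)$ are obtained
from $x*y*w$ by a bypass across the first three circles and a bypass across the
last three, taken in the two possible orders. The arcs can be chosen disjoint,
so the maps commute. This proves \eqref{P:assoc}. The map $F_W$ commutes with
all handle maps, so \eqref{P:cob} follows from Lemma~\ref{lem:morphism} and
\ref{S:tensor}.
\end{proof}

\subsection{Multiplying by permanent cycles}

\begin{proof}[Proof of part \eqref{P:cycle}]
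Choose $N$ so large that $j$ maps $S(J,\pa_N)$ onto $Z(J)$. For
$\xi\in S(J,\pa_N)$, the maps $y\mapsto\xi*y$ carry the $n$th triangle
\eqref{eq:triangle} of $L$ to the $(n+N)$th triangle of $J\#L$. The factors
involved depend on $\xi$ only through its parity. By Lemma~\ref{lem:morphism},
it suffices to prove that
\begin{equation}\label{eq:absorb}
(j\xi)\,y\doteq\xi*y\qquad\text{for }y\in E(L).
\end{equation}

Let $\alpha$ be the arc $\alpha_{N-1}$ in the first factor of $\pe\pe$. It runs
from $C_0$ to $C_2$. Put its winding to the left of $C_1$, so that it misses
$\beta$. Write $(u,v)$ for the pattern with $\alpha$ in state $u$ and $\beta$ in
state $v$. Then $\xi*y$ lies in the group of $(2,0)$, and $(j\xi)y$ is its image
under
\[
(2,0)\to(0,0)\to(0,1).
\]
Since disjoint bypasses commute, we may use instead
\[
(2,0)\to(2,1)\to(0,1).
\]
The arcs $\alpha$ and $\beta$ cut the annulus between $C_1$ and $C_2$ into two
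rectangles. By \eqref{eq:states}, the rectangle above $\alpha$ and below $\beta$
is enclosed by a contractible circle in $(2,2)$. The other rectangle is enclosed
by a contractible circle in $(1,1)$. So \ref{S:trivial} applies to both
$(2,0)\to(2,1)$ and $(2,1)\to(0,1)$. Their composite is therefore the
identification of $\pa_N\pe$ with $\pe$, which proves \eqref{eq:absorb}.

For right multiplication, $\alpha$ runs from $C_2$ to $C_4$. The contractible
circles again occur in $(2,2)$ and $(1,1)$, now between $C_2$ and $C_3$, and the
same argument applies.
\end{proof}

\subsection{The product is an isomorphism}

Let $M$ be the union of $X_J$, $X_L$ and the 1-handle. Let $\Delta$ be the
cocore of the handle, and put $\delta=\partial\Delta$.

\begin{lem}\label{lem:vanish}
We have $S(M,\delta)=0$. This remains true if the bundle is modified along a
closed curve in the interior of $M$.
\end{lem}

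\begin{proof}
Form a closure with an auxiliary surface $T$ of genus $g\ge2$. The distinguished
surface $R=R_+\cup T$ has genus $g+1$, so $S(M,\delta)$ lies in the generalized
$2g$-eigenspace of $\mu(R)$. The torus $R_+\cup\Delta$ bounds one of the two
knot exteriors. Hence $R$ is homologous to $\Delta\cup T$, which has genus $g$.
The bundle has odd degree on this class, since the extra curve misses $R$. By
\cite[Corollary~7.2]{KM}, every eigenvalue of $\mu(R)$ then has modulus at most
$2g-2$.
\end{proof}

\begin{proof}[Proof of part \eqref{P:iso}]
Place $\beta$ along the top of the 1-handle, where it misses $c$. We can then
attach the 1-handle first, the bypass second and the 2-handle last. Let
$\gamma_0,\gamma_1,\gamma_2$ be the three states of $\beta$ on $\partial M$. The
product is the composite
\[
E(J)\otimes E(L)\xrightarrow{\ \cong\ }S(M,\gamma_0)\longrightarrow
S(M,\gamma_1)\longrightarrow E(J\#L).
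\]
By \ref{S:bypass}, \ref{S:surgery} and Lemma~\ref{lem:vanish}, the last two maps
are isomorphisms provided that $\gamma_2$ and $D_c\gamma_1$ are both isotopic to
$\delta$.

To check this, cut $\partial M$ along meridians just left of $C_1$ and just
right of $C_3$. The result is a sphere with four holes. Draw it as
$\R^2\cup\{\infty\}$ with holes at $-3,-1,1,3$ on the horizontal axis
(Figure~\ref{fig:sphere}). The region $0<\theta<\frac12$ is the upper half
plane, the top of the 1-handle is at the origin, and its bottom is at $\infty$.
Then $\delta$ is the vertical axis and $c$ is the circle of radius $2$. The
sutures $C_1$ and $C_3$ encircle the holes $-1$ and $1$, and $\beta$ joins them
along the horizontal axis.

The suture $\gamma_0$ has one more component $\sigma$. Starting from the bottom
of the handle, $\sigma$ passes through the four U-turns of the two copies of
$\pe$, from left to right. These lie alternately in $0<\theta<\frac12$ and
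$\frac12<\theta<1$. So $\sigma$ passes above $-3$, below $-1$, above $1$ and
below $3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\draw[dashed] (0,0) circle (2);
\draw[dotted,thick] (0,-2.4)--(0,2.4);
\foreach \x in {-3,-1,1,3}{\draw[fill=gray!40] (\x,0) circle (.16);}
\draw[thick,red] (-1,0) circle (.36);
\draw[thick,red] (1,0) circle (.36);
\draw[thick,red] (-4.8,0)--(-4,0) (4,0)--(4.8,0);
\draw[thick,red] plot[domain=-4:4,samples=120] (\x,{sin(90*\x)});
\draw[thick,blue] (-.64,0)--(.64,0);
\node at (-.3,.25) {$\beta$};
\node at (-1,.68) {$C_1$}; \node at (1,-.68) {$C_3$};
\node at (-3,1.25) {$\sigma$};
\node at (1.65,1.6) {$c$}; \node at (.2,2.3) {$\delta$};
\end{tikzpicture}
\caption{The suture $\gamma_0=C_1\cup\sigma\cup C_3$ on $\partial M$, cut open
along two meridians.}\label{fig:sphere}
\end{figure}

In state $2$, the branch of $\sigma$ below $-1$ is joined to the lower end of
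$C_1$. The branch above $1$ is joined to the upper end of $C_3$, and the upper
end of $C_1$ is joined to the lower end of $C_3$. This gives a single curve.
Pulled tight, it passes above $-3$ and $-1$ and below $1$ and $3$. Thus
$\gamma_2$ is isotopic to $\delta$.

Next, $\sigma$ is obtained from $\delta$ by turning right at each crossing with
$c$ and following $c$ for half a turn. The twist $D_c$ changes these into half
turns to the left. So $D_c\gamma_0$ is the reflection of $\gamma_0$ in the
horizontal axis, with the same arc $\beta$. This reflection exchanges states $1$
and $2$ and preserves $\delta$. Hence $D_c\gamma_1$ is the reflection of
$\gamma_2$, and it too is isotopic to $\delta$.

It remains to consider gradings. The sum of the classes of the two Seifert
surfaces in $H_2(M,\partial M)$ has a representative that misses the 1-handle,
namely their disjoint union at $\theta=\frac14$. By an isotopy, it has one that
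misses the bypass disk. It also has one that misses $c$, namely their boundary
connected sum through the 1-handle, and this is the Seifert surface of $J\#L$.
By \ref{S:gr}, the product is homogeneous. Its degree is zero, because the
highest and lowest degrees sum to zero on both sides.
\end{proof}

\section{Projections onto blocks}\label{sec:proj}

Fix knots $K$ and $L$. Choose bases and blocks
$E(K)=\bigoplus_iV_i$ and $E(L)=\bigoplus_lV'_l$ as in Section~\ref{sec:ss}. By
Proposition~\ref{prop:product}\eqref{P:iso}, the products $vv'$ of basis vectors
form a basis of $E(K\#L)$.

\begin{prop}\label{prop:proj}
For each $i$, there is a morphism $E(K\#L)\to E(K\#L)$ that multiplies each
basis vector $vv'$ by a scalar, which is nonzero exactly when $v\in V_i$.
Likewise, for each $l$ there is one whose scalar is nonzero exactly when
$v'\in V'_l$.
\end{prop}

\subsection{Caps and cups}

Consider a planar tangle in $Q\times[0,1]$ whose arcs are labeled by knots. In
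$Q\times[0,1]\times S^1$, replace the neighborhood
$\tau\times D^2\times S^1$ of each arc $\tau$ by the product of $\tau$ with the
exterior of its label. The result is an interior cobordism. In particular, a cap
and a cup labeled by $K$ give maps
\[
F_\cap\colon E(\overline K\#K)\to E(O),\qquad
F_\cup\colon E(O)\to E(K\#\overline K).
\]
We use the same symbols when vertical strands are added on either side. The
composite
\begin{equation}\label{eq:zigzag}
E(O\#K)\xrightarrow{F_\cup}E(K\#\overline K\#K)\xrightarrow{F_\cap}E(K\#O)
\end{equation}
is an isomorphism, because a zigzag can be straightened and so gives a product
cobordism.

For $z\in E(K\#\overline K)$, define an endomorphism of $E(K)=E(K\#O)$ by
\[
f_z(x)=F_\cap(zx).
\]

\begin{lem}\label{lem:inj}
We have $\dim E(\overline K)=\dim E(K)$, and $z\mapsto f_z$ is an isomorphism
from $E(K\#\overline K)$ to $\End_\C E(K)$.
\end{lem}

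\begin{proof}
The sutured manifold defining $E(O)$ is a product, so $E(O)$ is spanned by one
nonzero element $\mathbf 1$. Define a pairing $E(\overline K)\times E(K)\to\C$
by $F_\cap(yx)=\langle y,x\rangle\mathbf 1$. Parts \eqref{P:assoc} and
\eqref{P:cob} of Proposition~\ref{prop:product} give
\begin{equation}\label{eq:rankone}
f_{wy}(x)\doteq\langle y,x\rangle\,w\mathbf 1
\qquad\text{for }w,x\in E(K),\ y\in E(\overline K).
\end{equation}
By part \eqref{P:iso}, the products $wy$ span $E(K\#\overline K)$, and
multiplication by $\mathbf 1$ on either side is invertible.

For $z=F_\cup\mathbf 1$ we have $f_z(x)\doteq F_\cap F_\cup(\mathbf 1x)$, so
$f_z$ is invertible by \eqref{eq:zigzag}. By \eqref{eq:rankone}, no nonzero $x$
can then pair trivially with all of $E(\overline K)$. Hence
$\dim E(K)\le\dim E(\overline K)$. The same argument for $\overline K$ gives
equality, so the pairing is perfect. Now \eqref{eq:rankone} identifies
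$z\mapsto f_z$ with the standard isomorphism
$E(K)\otimes E(K)^*\to\End_\C E(K)$, up to a nonzero factor on each of the four
parity summands.
\end{proof}

\subsection{The dimension count}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
Let $z\in Z(K\#\overline K)$ have pure parity. By parts \eqref{P:cob} and
\eqref{P:cycle} of Proposition~\ref{prop:product}, $f_z$ is a morphism. We use
\eqref{eq:blocks} to confine its component $V_i\to V_h$ to a subspace
$H_{hi}\subset\Hom(V_i,V_h)$ that does not depend on $z$.
\begin{itemize}[leftmargin=*]
\item If both blocks are free, we impose no condition. Then $\dim H_{hi}=1$.
\item If only $V_i$ is free, the coefficient of $x_h$ in $f_z(a_i)$ vanishes,
since $f_z$ preserves $Z(K)$. Then $\dim H_{hi}=1$.
\item If only $V_h$ is free, the coefficient of $a_h$ in $f_z(a_i)$ vanishes,
since $f_z$ preserves $B_{p_i+1}$. Then $\dim H_{hi}=1$.
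\item If both blocks are torsion, the component has the form
\[
x_i\mapsto\lambda x_h+\nu a_h,\qquad a_i\mapsto\lambda'a_h,
\]
since $f_z$ preserves $Z(K)$. If $p_i>p_h$, then $\lambda=0$, since $f_z$
preserves $Z_{p_i}$. If $p_i<p_h$, then $\lambda'=0$, since $f_z$ preserves
$B_{p_i+1}$. If $p_i=p_h$, then commuting with $d_{p_i}$ gives
$\lambda'=t_{hi}\lambda$, where $t_{hi}\ne0$ depends only on the parity of $z$.
As $\lambda$ can be nonzero for only one parity of $z$, a single constant
$t_{hi}$ serves for all $z$. In each case $\dim H_{hi}=2$.
\end{itemize}

By Lemma~\ref{lem:inj}, the map $z\mapsto f_z$ therefore embeds
$Z(K\#\overline K)$ in $H=\bigoplus_{h,i}H_{hi}$. Suppose that $K$ has $\rho$
free blocks and $n$ torsion blocks. The list above gives
\[
\dim H=\rho^2+2\rho n+2n^2.
\]
On the other hand, \eqref{eq:dimZ}, \eqref{eq:rank} and Lemma~\ref{lem:inj} give
\[
\dim Z(K\#\overline K)=\tfrac12\big((\rho+2n)^2+\rho^2\big)
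=\rho^2+2\rho n+2n^2.
\]
So every element of $H$ equals $f_z$ for a permanent cycle $z$.

The subspace $H_{ii}$ contains a map $P$ that is diagonal and invertible on
$V_i$. For a free block take the identity, and for a torsion block take
$x_i\mapsto x_i$, $a_i\mapsto t_{ii}a_i$. Extend $P$ by zero on the other
blocks, and write $P=f_z$ with $z\in Z(K\#\overline K)$. Since $P$ is even, $z$
has pure parity. Define
\[
G\colon E(K\#L)\to E(K\#\overline K\#K\#L)\to E(K\#L),\qquad G(w)=F_\cap(zw).
\]
By Proposition~\ref{prop:product}, $G$ is a morphism, and
\[
G(vv')\doteq F_\cap\big((zv)v'\big)\doteq F_\cap(zv)\,v'=P(v)\,v'.
\]
This proves the first statement. Proposition~\ref{prop:product} is symmetric in
left and right, so the second follows in the same way, using right
multiplication by $Z(\overline L\#L)$ and the cap on $L\#\overline L$.
\end{proof}

\section{The connected sum formula}\label{sec:proof}

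\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=K_1$ and $L=K_2$. We have a graded decomposition
$E(K\#L)=\bigoplus_{i,l}V_iV'_l$. Composing two morphisms from
Proposition~\ref{prop:proj} gives a morphism that is invertible on $V_iV'_l$ and
zero on the other summands. The differential $d_1$ preserves its image, so $d_1$
preserves every summand. The induced morphisms have the same description on the
next page. By induction, the whole spectral sequence is a direct sum of graded
spectral sequences with first pages $V_iV'_l$.

Fix one summand. Let its two blocks correspond to $R_p\{m'\}$ and $R_q\{m''\}$,
with permanent cycles $a\in V_i$ and $a'\in V'_l$, and put $m=m'+m''$. The
remaining argument is symmetric in the two knots, so assume that $p\le q$.
Recall that $d_r$ has degree $r$, and that each pair of classes cancelled by
$d_r$ contributes a copy of $R_r$ generated in the higher of the two degrees.

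\emph{Case 1: $p=q=\infty$.} The summand is one-dimensional, so it survives and
contributes $R_\infty\{m\}$. There are $\rho(K)\rho(L)$ such summands. By
\eqref{eq:rank} they account for all of $E_\infty$, so every other summand
cancels completely.

\emph{Case 2: $p<q=\infty$.} The summand has two classes, in degrees $m$ and
$m-p$. They must cancel by $d_p$, and they contribute $R_p\{m\}$.

\emph{Case 3: $p\le q<\infty$.} The summand has four classes, in degrees
\[
m,\qquad m-p,\qquad m-q,\qquad m-p-q,
\]
and they cancel in two pairs. Right multiplication by $a'$ is a morphism and
$a\in B_{p+1}$, so $aa'\in B_{p+1}$. Thus the class $aa'$, of degree $m$, is hit
by some $d_r$ with $r\le p$. The list of degrees forces $r=p$. The other pair
therefore lies in degrees $m-q$ and $m-p-q$, so it also cancels by $d_p$. The
contribution is $R_p\{m\}\oplus R_p\{m-q\}$.

In each case the contribution is $R_p\{m'\}\dt R_q\{m''\}$, by
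Lemma~\ref{lem:tor}. Summing over all pairs of blocks gives
$A(K\#L)\cong A(K)\dt A(L)$ as graded $\C[U]$-modules.
\end{proof}

\begin{thebibliography}{BLSY26}

\bibitem[BLSY26]{BLSY} J.~A. Baldwin, Z.~Li, S.~Sivek and F.~Ye,
\emph{A spectral sequence from knot Floer homology to instanton knot homology},
arXiv:2612.26867.

\bibitem[BS15]{BSnat} J.~A. Baldwin and S.~Sivek,
\emph{Naturality in sutured monopole and instanton homology},
J. Differential Geom. \textbf{100} (2015), 395--480.

\bibitem[BS16]{BScontact} J.~A. Baldwin and S.~Sivek,
\emph{Instanton Floer homology and contact structures},
Selecta Math. \textbf{22} (2016), 939--978.

\bibitem[BS22]{BStref} J.~A. Baldwin and S.~Sivek,
\emph{Khovanov homology detects the trefoils},
Duke Math. J. \textbf{171} (2022); arXiv:1801.07634.

\bibitem[EVZ17]{EVZ} J.~B. Etnyre, D.~S. Vela-Vick and R.~Zarev,
\emph{Sutured Floer homology and invariants of Legendrian and transverse knots},
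Geom. Topol. \textbf{21} (2017).

\bibitem[GL19]{GL} S.~Ghosh and Z.~Li,
\emph{Decomposing sutured monopole and instanton Floer homologies},
arXiv:1910.10842.

\bibitem[GLW19]{GLW} S.~Ghosh, Z.~Li and C.-M.~M. Wong,
\emph{On the tau invariants in instanton and monopole Floer theories},
arXiv:1910.01758.

\bibitem[GZ23]{GZ} S.~Ghosh and I.~Zemke,
\emph{Connected sums and directed systems in knot Floer homologies},
arXiv:2303.06491.

\bibitem[Gol15]{Go} M.~Golla,
\emph{Comparing invariants of Legendrian knots},
Quantum Topol. \textbf{6} (2015).

\bibitem[Hon02]{Ho} K.~Honda,
\emph{Gluing tight contact structures},
Duke Math. J. \textbf{115} (2002).

\bibitem[JZ20]{JZ} A.~Juh\'asz and I.~Zemke,
\emph{Contact handles, duality, and sutured Floer homology},
Geom. Topol. \textbf{24} (2020), 179--307.

\bibitem[KM10]{KM} P.~B. Kronheimer and T.~S. Mrowka,
\emph{Knots, sutures, and excision},
J. Differential Geom. \textbf{84} (2010); arXiv:0807.4891.

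\bibitem[Li18]{LiGlue} Z.~Li,
\emph{Gluing maps and cobordism maps for sutured monopole Floer homology},
arXiv:1810.13071.

\bibitem[Li19]{Li} Z.~Li,
\emph{Knot homologies in monopole and instanton theories via sutures},
arXiv:1901.06679.

\bibitem[LY21]{LYlarge} Z.~Li and F.~Ye,
\emph{$SU(2)$ representations and a large surgery formula},
arXiv:2107.11005.

\bibitem[LY22]{LYheeg} Z.~Li and F.~Ye,
\emph{Instanton Floer homology, sutures, and Heegaard diagrams},
J. Topol. \textbf{15} (2022); arXiv:2010.07836.

\bibitem[OS04]{OS} P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Holomorphic disks and knot invariants},
Adv. Math. \textbf{186} (2004).

\bibitem[Pre26]{Iso}
\emph{Sutured instanton homology is isomorphic to sutured Heegaard Floer
homology}, preprint, arXiv:2612.38353.

\bibitem[Sca15]{Sc} C.~Scaduto,
\emph{Instantons and odd Khovanov homology},
J. Topol. \textbf{8} (2015); arXiv:1401.2093.

\bibitem[TY26]{TY} L.~Tang and F.~Ye,
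\emph{Eigendecomposition for instantons via $\infty$-category},
arXiv:2611.30364.

\bibitem[Wan20]{Wa} J.~Wang,
\emph{The cosmetic crossing conjecture for split links},
arXiv:2006.01070.

\bibitem[Zar10]{Za} R.~Zarev,
\emph{Joining and gluing sutured Floer homology},
arXiv:1010.3496.

\bibitem[Zem17]{Ze} I.~Zemke,
\emph{Connected sums and involutive knot Floer homology},
arXiv:1705.01117.

\end{thebibliography}

\end{document}
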